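\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\Ac}{\mathsf A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cG}{\mathscr G}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\title[Consumption Growth under Risk Preference Dynamics]{Vanishing MPCs and the Growth Rate of Consumption under Risk Preference Dynamics}
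\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Song and Toda give two sufficient conditions for the asymptotic marginal propensity to consume (MPC) to vanish when risk aversion follows a Markov chain. We give a necessary and sufficient condition, valid for every finite chain, and find the exact rate at which consumption grows with wealth. In a state with risk aversion $\gamma$, consumption has order $[w^{\kappa}/(\log w)^{m}]^{1/\gamma}$. Here $\kappa$ is the smaller of the lowest risk aversion the agent can ever reach and the root of a spectral radius equation, and $m$ is read off the transition graph. The ratio of consumption to this rate converges outside an arithmetic case, in which it can oscillate. The characterization uses a moment condition, and an example shows that it is false without one. The results also correct two formulas of Ma, Song and Toda for positive asymptotic MPCs.
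\end{abstract}

\maketitle

\section{Introduction}

Saving rates rise with lifetime income \citep{DSZ}, and the upper tail of consumption is thinner than that of wealth \citep{GHWW}. A model that matches the second fact cannot keep consumption above a fixed share of wealth in all states \citep{Hu}. It is therefore useful to know exactly when the consumption share of the rich tends to zero, and how fast.

\citet{MST} propose a mechanism based on shocks to risk aversion. Their main result, Theorem~3.1, states that the asymptotic marginal propensity to consume (MPC) is zero in two situations. In the first, risk aversion can fall in the next period. In the second, a matrix describing spells of unchanged risk aversion is irreducible and has spectral radius at least one. Both conditions are only sufficient, and neither tells us whether consumption grows like $\sqrt w$ or like $w/\log w$.

In this paper, we answer both questions for an arbitrary finite Markov chain. Theorem~\ref{t:zero} gives a necessary and sufficient condition for a vanishing MPC. What matters is the set of states that the agent can reach in any number of periods. Theorem~\ref{t:rate} shows that optimal consumption in state $z$ satisfies
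\[
 c^*(w,z)\asymp\left(\frac{w^{\kappa(z)}}{(\log w)^{m(z)}}\right)^{1/\gamma(z)}
 \qquad (w\to\infty),
\]
with explicit exponents $\kappa(z)$ and $m(z)$. Theorems~\ref{t:sub} and~\ref{t:crit} describe the leading coefficient.

For an irreducible chain there are three regimes. Let $\gamma_*$ be the lowest risk aversion, and let $r$ be the long-run growth factor of $\EE\prod_t\beta_tR_t^{1-\gamma_*}$, where $\beta_t$ is the discount factor and $R_t$ the gross return. If $r<1$, consumption grows like $w^{\gamma_*/\gamma(z)}$. If $r=1$, it grows like $(w/\log w)^{\gamma_*/\gamma(z)}$. If $r>1$, it grows like $w^{\kappa/\gamma(z)}$, where $\kappa<\gamma_*$ depends only on returns and discounting. To our knowledge, the last two rates are new even for constant risk aversion.

Two natural strengthenings are false. First, our characterization uses a moment condition, and without one no criterion in terms of preferences, discounting and returns can be correct (Example~\ref{ex:tail}). Second, the asymptotic MPC need not exist, even with constant discounting, returns and income (Example~\ref{ex:osc}). We also find that Theorems~3.3 and~3.5 of \citet{MST}, on positive MPCs, do not hold as stated, and we give replacements.

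\subsection*{Related Literature}

For constant risk aversion, \citet{Carroll} notes that the asymptotic MPC can be zero, \citet{BBZ} compute it under {\sc iid} returns, and \citet{MT21} characterize it for every finite chain, including reducible ones. Our criterion reduces to the last of these when risk aversion is constant, and our fixed point equation \eqref{eq:fp} extends theirs. The closest result on rates is \citet{MT25}. They put wealth in the utility function, with curvature $\delta$ below the curvature $\gamma$ of consumption utility, and obtain consumption of order $w^{\delta/\gamma}$. Our first regime is the analogue of that law, with the lowest reachable risk aversion in the role of $\delta$.

The proofs borrow several ideas. We work with marginal utilities, as do \citet{LS} and \citet{MSaT}. The change of measure and the renewal argument come from the theory of random difference equations \citep{Kesten,Goldie}. The barrier functions are Lyapunov functions in the style of \citet{Lamperti}, adjusted by the solution of a Poisson equation. Counting critical classes along a path follows \citet{Rothblum}, although the nonlinearity of the Euler equation makes our count fractional in some cases.

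Section~\ref{s:or} describes the savings problem. Section~\ref{s:asym} states the results and gives examples. The appendices contain the proofs.

\section{Optimality Results}\label{s:or}

\subsection{Problem Statement}

We use the model of \citet{MST}. An agent with initial wealth $w_0>0$ maximizes $\EE_0\sum_{t\ge0}(\prod_{i=1}^t\beta_i)u(c_t,Z_t)$ subject to
\[
 w_{t+1}=R_{t+1}(w_t-c_t)+Y_{t+1},\qquad 0\le c_t\le w_t .
\]
The state $\{Z_t\}$ is a Markov chain on a finite set $\ZZ$ with transition matrix $P$. The discount factor $\beta_t$, return $R_t$ and income $Y_t$ are nonnegative measurable functions of $(Z_{t-1},Z_t,\zeta_t)$, where $\{\zeta_t\}$ is {\sc iid} and independent of the chain. Marginal utility is
\[
 u'(c,z)=c^{-\gamma(z)},\qquad \gamma(z)>0 .
\]
We do not require risk aversion to evolve independently of the other components of the state.

A hat marks a next-period variable, $\EE_z$ conditions on the current state, and $\EE_z[X;E]$ is the expectation of $X$ over the event $E$. Define the matrix $K(\theta)$ by
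\[
 K_{z\hat z}(\theta):=\EE_z[\hat\beta\hat R^{\theta};\hat Z=\hat z]\in[0,\infty].
\]
As in \citet{MT21}, $0\cdot\infty=0$, and $\beta R^\theta=0$ whenever $\beta R=0$. All the matrices $K(\theta)$ then have the same zero entries. We write $r(A)$ for the spectral radius of $A$, and set $r(A)=\infty$ if $A$ has an infinite entry. The following assumption of \citet{MST} is in force throughout.

\begin{assumption}\label{a:base}
We have $r(K(1))<1$, and $\EE_z\hat Y^{-\gamma(\hat Z)}$ and $\EE_z\hat\beta\hat R\hat Y^{-\gamma(\hat Z)}$ are finite for every $z$.
\end{assumption}

\subsection{The Optimal Consumption Function}

Let $\cC$ consist of the continuous functions $c$ on $(0,\infty)\times\ZZ$ that are increasing in $w$, satisfy $0<c(w,z)\le w$, and for which $c(w,z)^{-\gamma(z)}-w^{-\gamma(z)}$ is bounded. (Monotonicity is always meant in the weak sense.) For $c\in\cC$, let $Tc(w,z)$ be the unique solution $\xi\in(0,w]$ of
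\begin{equation}\label{eq:T}
 \xi^{-\gamma(z)}=\max\Big\{\EE_z\hat\beta\hat R\,
 c\big(\hat R(w-\xi)+\hat Y,\hat Z\big)^{-\gamma(\hat Z)},\;w^{-\gamma(z)}\Big\}.
\end{equation}
The only result we take from \citet{MST} is their Theorem~2.1: $T$ is a well defined self-map of $\cC$, it has a unique fixed point $c^*$ in $\cC$, and $T^nc\to c^*$ pointwise for every $c\in\cC$. Following them, we call $c^*$ the optimal consumption function. Our results concern this solution of the Euler equation and do not use the transversality condition.

As is customary, the \emph{asymptotic MPC} means the limit of $c^*(w,z)/w$. The next result shows that it vanishes exactly when the slope of $c^*$ tends to zero, although $c^*$ need not be concave. Let $\bar\gamma:=\max_z\gamma(z)$.

\begin{proposition}[Bounded elasticity]\label{p:elas}
For all $\lambda\ge1$, we have $c^*(\lambda w,z)\le\lambda^{\bar\gamma/\gamma(z)}c^*(w,z)$. Hence $c^*(\cdot,z)$ is locally Lipschitz, and wherever it is differentiable,
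\[
 0\le\frac{\partial c^*(w,z)}{\partial w}\le\frac{\bar\gamma}{\gamma(z)}\,\frac{c^*(w,z)}{w}.
\]
\end{proposition}

\section{Asymptotic Properties of Consumption}\label{s:asym}

\subsection{A Three-State Example}\label{ss:cycle}

Let $\ZZ=\{1,2,3\}$ and $\gamma(z)=z$, and let the chain follow the cycle $1\to2\to3\to1$. Take $R=Y=1$ and a constant $\beta\in(0,1)$. An agent in state~2 is sure to be more risk averse next period. Two periods later, however, she is in state~1, with wealth at most $w+2$. Using the Euler inequality twice gives
\[
 c^*(w,2)^{-2}\ge\frac{\beta^2}{w+2},
 \qquad\text{so}\qquad c^*(w,2)\le\frac{\sqrt{w+2}}{\beta}.
\]
Her asymptotic MPC is zero. Savings can be carried over many periods, so marginal utility today falls with wealth no faster than it does in any reachable state.

\subsection{Setups}

Call $\hat z$ a \emph{successor} of $z$ if $K_{z\hat z}(1)>0$. Let $\Ac(z)$ be the set of states \emph{accessible} from $z$ through zero or more successors. A \emph{class} is a maximal set of mutually accessible states. For $B\subset\ZZ$, let $K_B$ be the principal submatrix of $K$ indexed by $B$, and put
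\[
 r_B(\theta):=r(K_B(1-\theta)),\qquad \gamma_B:=\min_{z\in B}\gamma(z).
\]
For a class $C$, define $\theta_C:=\sup\{\theta\ge0:r_C(\theta)<1\}\in[0,\infty]$. In regular cases, this is the positive root of $r_C(\theta)=1$. Our first exponent is
\begin{equation}\label{eq:kappa}
 \kappa(z):=\min_{C\subset\Ac(z)}\min\{\gamma_C,\theta_C\},
\end{equation}
where $C$ runs over classes. Note that $\kappa(z)\le\gamma(z)$.

With $z$ fixed, call a class $C\subset\Ac(z)$ \emph{dominant} if it attains the minimum in \eqref{eq:kappa}, and \emph{critical} if $\theta_C=\kappa(z)$. A \emph{string} is a list $C_1,\dots,C_n,D$ of distinct classes in $\Ac(z)$, with $n\ge0$, in which each class is accessible from the one before, the $C_i$ are critical, and $D$ is dominant. Our second exponent is
\begin{equation}\label{eq:m}
 m(z):=\max_{\text{strings}}\big(n+\kappa(z)\,\mathbf 1\{\gamma_D=\theta_D\}\big).
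\end{equation}
It equals zero when there is no critical class.

A class is \emph{arithmetic} if, for some state $z'$ in it and some $d>0$, the following holds for the chain started at $z'$ with first return time $\tau$: the sum $\sum_{t=1}^\tau\log R_t$ lies in $d\mathbb Z$ almost surely on the event that $\tau<\infty$ and $\prod_{t=1}^\tau\beta_tR_t>0$. A constant return is the main example.

Some results use the following moment condition at a given state $z$.

\begin{assumption}\label{a:tail}
There are $\theta>\kappa(z)$ and $\delta>0$ such that, for all $z'\in\Ac(z)$,
\[
 \EE_{z'}\hat\beta\hat R^{1-\theta}\min\{1,\hat R+\hat Y\}^{-(\gamma(\hat Z)-\theta)^+}<\infty
 \quad\text{and}\quad
 \EE_{z'}\hat\beta\hat R\hat Y^{\delta}<\infty .
\]
\end{assumption}

The first condition holds if $K(1-\theta)$ is finite for some $\theta>\bar\gamma$. This covers returns bounded away from zero, as well as lognormal returns with bounded discount factors. If income is bounded away from zero, it is enough that $K(1-\theta)$ be finite for some $\theta>\kappa(z)$.

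\subsection{Vanishing Asymptotic MPCs}

\begin{theorem}[Characterization of vanishing MPCs]\label{t:zero}
Fix $z\in\ZZ$ and write $\gamma=\gamma(z)$. Consider the following conditions, where $C$ and $D$ denote classes in $\Ac(z)$.
\begin{enumerate}
\item $\gamma(z')<\gamma$ for some $z'\in\Ac(z)$.
\item $r_C(\gamma)>1$ for some $C$.
\item $r_C(\gamma)=1$ for some $C$ from which a state with risk aversion $\gamma$ is accessible.
\item $r_C(\gamma)=r_D(\gamma)=1$ for some $C\ne D$ with $D$ accessible from $C$.
\end{enumerate}
Each of {\rm(1)--(3)} implies
\begin{equation}\label{eq:zero}
 \lim_{w\to\infty}\frac{c^*(w,z)}{w}=0 .
\end{equation}
If Assumption~\ref{a:tail} holds at $z$, then \eqref{eq:zero} holds if and only if at least one of {\rm(1)--(4)} holds, and otherwise $\liminf_{w\to\infty}c^*(w,z)/w>0$.
\end{theorem}

When $K(1)$ is irreducible, the criterion is simply that $\gamma(z)>\gamma_*$ or $r(K(1-\gamma_*))\ge1$, where $\gamma_*:=\min_{z'}\gamma(z')$.

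\begin{remark}
The first assertion needs no moment condition and contains Theorem~3.1 of \citet{MST}. Their first condition is the one-step case of (1). Their second concerns an irreducible principal submatrix $G_i$ of $K(1-\gamma)$, indexed by the states with risk aversion $\gamma$. If $C$ is the class of $z$, it gives $r_C(\gamma)\ge r(G_i)\ge1$, and hence (2) or (3).
\end{remark}

\subsection{The Growth Rate of Consumption}

We write $f_1\asymp f_2$ if $f_1/f_2$ stays between two positive constants for large $w$, and $f_1\sim f_2$ if $f_1/f_2\to1$.

\begin{theorem}[Exact growth rate]\label{t:rate}
If Assumption~\ref{a:tail} holds at $z$, then
\begin{equation}\label{eq:rate}
 c^*(w,z)\asymp\left(\frac{w^{\kappa(z)}}{(\log w)^{m(z)}}\right)^{1/\gamma(z)} .
\end{equation}
If, in addition, $\Ac(z)$ contains no arithmetic class $C$ with $\theta_C=\kappa(z)<\gamma_C$, then the ratio of the two sides converges to a positive constant.
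\end{theorem}

Thus $\log c^*(w,z)/\log w\to\kappa(z)/\gamma(z)$. Marginal utility decays at the rate set by the dominant classes, and each critical class that the agent can cross on the way to one of them contributes a factor $\log w$.

We turn to the leading coefficient. The next theorem does not use Assumption~\ref{a:tail}. It identifies the exact condition under which its formula holds.

\begin{theorem}[Coefficient below the spectral threshold]\label{t:sub}
Fix $z$, let $B=\Ac(z)$ and $\kappa=\gamma_B$, and suppose $r_B(\kappa)<1$. With $K=K_B(1-\kappa)$, the system
\begin{equation}\label{eq:fp}
 x(z')=\begin{cases}
 \big(1+(Kx)(z')^{1/\kappa}\big)^{\kappa}, & \text{if }\gamma(z')=\kappa,\\
 (Kx)(z'), & \text{if }\gamma(z')>\kappa,
 \end{cases}
 \qquad z'\in B,
\end{equation}
has a unique solution $x^*\in\RR_+^B$, and $x^*(z)>0$. We have $w^\kappa c^*(w,z')^{-\gamma(z')}\to x^*(z')$ for all $z'\in B$ if and only if
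\begin{equation}\label{eq:N}
 \lim_{s\to\infty}s^{\kappa}\,\EE_{z'}\big[\hat\beta\hat R(\hat Rs+\hat Y)^{-\gamma(\hat Z)};\gamma(\hat Z)>\kappa\big]=0
 \quad\text{for all }z'\in B .
\end{equation}
In that case, $c^*(w,z)\sim x^*(z)^{-1/\gamma(z)}w^{\kappa/\gamma(z)}$.
\end{theorem}

The random variable in \eqref{eq:N}, multiplied by $s^\kappa$, is at most $\hat\beta\hat R^{1-\kappa}(\hat Rs+\hat Y)^{\kappa-\gamma(\hat Z)}$. By dominated convergence, \eqref{eq:N} therefore holds whenever returns or income are bounded away from zero.

To describe the other two regimes, suppose $K(1-\kappa)$ is irreducible with spectral radius one. Let $v\gg0$ satisfy $K(1-\kappa)v=v$. Let $\pi$ be the stationary distribution of the stochastic matrix with entries $K_{z\hat z}(1-\kappa)v(\hat z)/v(z)$, and put
\begin{equation}\label{eq:mu}
 \mu:=-\sum_z\frac{\pi(z)}{v(z)}\,\EE_z\hat\beta\hat R^{1-\kappa}v(\hat Z)\log\hat R .
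\end{equation}

\begin{theorem}[Coefficient at and above the spectral threshold]\label{t:crit}
Suppose $K(1)$ is irreducible and Assumption~\ref{a:tail} holds.
\begin{enumerate}
\item If $r(K(1-\gamma_*))=1$, define $v,\pi,\mu$ with $\kappa=\gamma_*$. Then $\mu>0$ and
\[
 c^*(w,z)\sim\left(\frac{1}{a\,v(z)}\Big(\frac{w}{\log w}\Big)^{\gamma_*}\right)^{1/\gamma(z)},
 \qquad
 a:=\Bigg(\frac1\mu\sum_{z':\,\gamma(z')=\gamma_*}\frac{\pi(z')}{v(z')^{1/\gamma_*}}\Bigg)^{\gamma_*}.
\]
\item If $r(K(1-\gamma_*))>1$, then $r(K(1-\kappa))=1$ for a unique $\kappa\in(0,\gamma_*)$, and
\[
 c^*(w,z)\sim A_z(\log w)\,w^{\kappa/\gamma(z)}
\]
for a positive continuous periodic function $A_z$. This function is constant if $\ZZ$ is not arithmetic.
\end{enumerate}
\end{theorem}

Table~\ref{tab} collects the irreducible case.

\begin{table}[ht]
\caption{Consumption at high wealth for an irreducible chain}\label{tab}
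\centering\small
\begin{tabular}{lccc}
\toprule
$r(K(1-\gamma_*))$ & $<1$ & $=1$ & $>1$\\
\midrule
Order of $c^*(w,z)$ & $w^{\gamma_*/\gamma(z)}$ & $(w/\log w)^{\gamma_*/\gamma(z)}$ & $w^{\kappa/\gamma(z)}$\\
MPC if $\gamma(z)=\gamma_*$ & $x^*(z)^{-1/\gamma_*}$ & $0$ & $0$\\
MPC if $\gamma(z)>\gamma_*$ & $0$ & $0$ & $0$\\
Reference & Theorem~\ref{t:sub} & Theorem~\ref{t:crit}(1) & Theorem~\ref{t:crit}(2)\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Unit asymptotic MPCs]\label{p:unit}
If Assumption~\ref{a:tail} holds at $z$, then $c^*(w,z)/w\to1$ if and only if $\kappa(\hat z)>\gamma(z)$ for every successor $\hat z$ of $z$.
\end{proposition}

\begin{remark}\label{r:corr}
Theorem~3.3 of \citet{MST} asserts a unit MPC whenever risk aversion is sure to rise next period and returns are bounded away from zero. This fails in Section~\ref{ss:cycle}, where \eqref{eq:fp} gives MPCs of $1-\beta^3$ in state~1 and $0$ in state~2. Their Theorem~3.5 computes a positive MPC from spells of unchanged risk aversion alone, and it fails in Example~\ref{ex:cal} below. Both proofs treat consumption at a more risk averse successor as proportional to wealth, which is not so if that successor can lead back. Proposition~\ref{p:unit} and Theorem~\ref{t:sub} replace these two statements.
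\end{remark}

\begin{remark}
We do not have a closed form for $A_z$ in terms of primitives. For a reducible chain that can reach an arithmetic class with $\theta_C=\kappa(z)<\gamma_C$, Theorem~\ref{t:rate} gives the order of consumption but not the shape of its oscillation.
\end{remark}

\subsection{Examples}

\begin{example}[A three-state calibration]\label{ex:cal}
Section~4.2 of \citet{MST} takes $\beta=0.95$, $R=1.02$, $Y=1$, risk aversion levels $(1,4,7)$, and\footnote{The first entry is printed there as $0.6416$. We use the value that makes the row sum to one.}
\[
 P=\begin{bmatrix}0.6461&0.3538&0.0001\\0.0303&0.9392&0.0305\\0.0001&0.3538&0.6461\end{bmatrix}.
\]
Here $\kappa=1$, so \eqref{eq:fp} is linear and $x^*=(I-\beta P)^{-1}(1,0,0)'\approx(3.72,1.30,1.13)'$. With coefficients rounded, consumption in the three states is asymptotic to $0.27w$, $0.94w^{1/4}$ and $0.98w^{1/7}$. Their Theorem~3.5 would give an MPC of $1-\beta P_{11}\approx0.39$ in the first state.
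\end{example}

\begin{example}[Lognormal returns]
Let $P$ be irreducible, $Y=1$ and $\beta=e^{-\rho}$. Let $\log R_t$ be {\sc iid} normal with mean $\nu-\sigma^2/2$ and variance $\sigma^2>0$, where $\nu<\rho$. Then $\theta_\ZZ$ is the positive root of $(1-\theta)(\nu-\theta\sigma^2/2)=\rho$. If $\theta_\ZZ\ne\gamma_*$, consumption is asymptotic to a constant times $w^{\min\{\theta_\ZZ,\gamma_*\}/\gamma(z)}$. If there is one state and $\gamma=\theta_\ZZ$, then
\[
 c^*(w)\sim\big[(\gamma-\tfrac12)\sigma^2-\nu\big]\frac{w}{\log w}.
\]
\end{example}

\begin{example}[A moment condition is necessary]\label{ex:tail}
Let the chain alternate between two states with $\gamma(1)=2$ and $\gamma(2)=7$. Let $\beta=0.4$, and let $R_t$ be {\sc iid} with density $2y$ on $(0,1)$. Since $\EE R^{-1}=2$, we have $K(-1)=0.8P$, and none of conditions (1)--(4) holds at state~1. We compare two income processes with the same marginal law. Both satisfy Assumption~\ref{a:base}, because $\EE R^{-7/4}<\infty$.

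First let $Y_t=U_t^{1/4}$, where $U_t$ is an independent copy of $R_t$. Then $\EE R^{-1}Y^{-5}<\infty$, so \eqref{eq:N} holds, and the MPC at state~1 is $0.2$ by Theorem~\ref{t:sub}. Now let $Y_t=R_t^{1/4}$. On the event $R\le w^{-4/3}$ we have $Rw\le Y$, so for $w\ge1$ the Euler inequality gives
\[
 c^*(w,1)^{-2}\ge\beta\,\EE R(Rw+Y)^{-7}
 \ge\frac{\beta}{2^{7}}\,\EE[R^{-3/4};R\le w^{-4/3}]=\frac{\beta}{80}\,w^{-5/3}.
\]
The MPC at state~1 is now zero. Thus $\gamma$ and the matrices $K(\theta)$ do not by themselves determine whether the MPC vanishes. Under constant risk aversion they do \citep{MT21}.
\end{example}

\begin{example}[The asymptotic MPC need not exist]\label{ex:osc}
Let $\beta=R=1/2$ and $Y=1$. State~1 has $\gamma(1)=2$ and leads to the absorbing state~2, which has $\gamma(2)=4$. Since $\beta R^{1-\theta}=2^{\theta-2}$, we have $\kappa=2$ and $m=0$ at both states, so $c^*(w,2)\asymp w^{1/2}$.

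Write $c(w)=c^*(w,2)$. If $c(w)<w$, the Euler equation reads $c(w)=\sqrt2\,c(\hat w)$ with $\hat w=(w-c(w))/2+1\ge1$. This forces $c(1)=1$, and $c(w)=w$ exactly when $w\le\sqrt2$. It follows by induction that $c$ has the inverse $W$ given by
\[
 W(y)=y\quad(y\le\sqrt2),\qquad W(y)=y+2\big(W(y/\sqrt2)-1\big)\quad(y\ge\sqrt2).
\]
So $W$ is affine on each interval $[2^{n/2},2^{(n+1)/2}]$. Comparing endpoints with midpoints shows that $W(y)/y^2$ has no positive finite limit. Hence $c(w)/w^{1/2}$ does not converge, and the periodic factor in Theorem~\ref{t:crit} can be nonconstant. At state~1, the marginal value of savings $s$ is $c(s/2+1)^{-4}/4$. By Lemma~\ref{l:sand} below, $c^*(w,1)/w$ has distinct lower and upper limits, both in $(0,1)$.
\end{example}

\appendix

\section{Preliminaries}

For savings $s\ge0$, write $\hat w:=\hat Rs+\hat Y$. The marginal values of wealth and of savings are
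\[
 h(w,z):=c^*(w,z)^{-\gamma(z)},\qquad g(s,z):=\EE_z\hat\beta\hat R\,h(\hat w,\hat Z).
\]
Both are decreasing in the first argument. Since $c^*\in\cC$, the difference $h(w,z)-w^{-\gamma(z)}$ is nonnegative and bounded, so $g$ is bounded by Assumption~\ref{a:base}. By \eqref{eq:T},
\begin{equation}\label{eq:euler}
 h(w,z)\ge g(w-c^*(w,z),z)\ge g(w,z),
\end{equation}
and the first inequality is an equality if $c^*(w,z)<w$.

We use the Perron--Frobenius theorem freely. In particular, if $A\ge0$ and $r(A)<1$, then $Av\ll v$ for some $v\gg0$, and the only finite vector with $0\le x\le Ax$ is zero. H\"older's inequality, applied to the entries of $K_C(1-\theta)^n$, gives
\[
 r_C(\lambda\theta)\le r_C(0)^{1-\lambda}r_C(\theta)^\lambda\qquad(0<\lambda<1);
\]
see \citet{Kingman}. As $r_C(0)<1$, the inequality $r_C(\theta)\le1$ implies $r_C<1$ on $[0,\theta)$. Hence $r_C<1$ on $[0,\theta_C)$ and $r_C>1$ on $(\theta_C,\infty)$. If $K_C(1-\theta)$ is finite, then $r_C$ is continuous on $[0,\theta]$. If also $\theta>\theta_C$, it follows that $\theta_C>0$ and $r_C(\theta_C)=1$.

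\begin{proof}[Proof of Proposition~\ref{p:elas}]
The function $c(w,z)=w$ satisfies the stated inequality, and pointwise limits preserve it. So it suffices to show that $Tc$ satisfies it whenever $c\in\cC$ does. Define $g_c$ like $g$, with $c$ in place of $c^*$. Since $\hat R\lambda s+\hat Y\le\lambda\hat w$,
\begin{equation}\label{eq:gelas}
 g_c(\lambda s,z)\ge\lambda^{-\bar\gamma}g_c(s,z)\qquad(\lambda\ge1).
\end{equation}
Let $\xi=Tc(w,z)$ and $\xi'=Tc(\lambda w,z)$, and suppose $\xi'>\lambda^{\bar\gamma/\gamma(z)}\xi$. Then $\lambda\xi<\xi'\le\lambda w$, so $\xi<w$, and
\[
 (\xi')^{-\gamma(z)}\ge g_c(\lambda w-\xi',z)\ge g_c(\lambda(w-\xi),z)
 \ge\lambda^{-\bar\gamma}g_c(w-\xi,z)=\lambda^{-\bar\gamma}\xi^{-\gamma(z)}.
\]
This is a contradiction. The remaining claims follow because $c^*$ is increasing.
\end{proof}

In the next two lemmas, $\kappa>0$ and $m\ge0$ are arbitrary. We set
\[
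 \ell(w)=\ell_m(w):=w^{-\kappa}(\log w)^m\quad(w\ge e),
\]
and, for $y\in[0,\infty]$,
\[
 F_z(y):=\begin{cases}(1+y^{1/\kappa})^\kappa,&\text{if $\gamma(z)=\kappa$ and $m=0$},\\ y,&\text{otherwise.}\end{cases}
\]
We call $z$ \emph{nonlinear} in the first case and \emph{linear} in the second. The map $F$ acts on vectors by applying $F_z$ to coordinate $z$. All limits are taken as wealth or savings tends to infinity.

\begin{lemma}\label{l:sand}
If $\kappa\le\gamma(z)$, then $\liminf h(\cdot,z)/\ell=F_z(\liminf g(\cdot,z)/\ell)$. The same holds for $\limsup$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. By \eqref{eq:euler}, if $c^*(w,z)\ge\epsilon w$, then
\[
 g((1-\epsilon)w,z)\le h(w,z)\le(\epsilon w)^{-\gamma(z)},
\]
and if $c^*(w,z)<\epsilon w$, both inequalities are reversed. Let $x$ and $y$ be the lower limits (or the upper limits) of $h/\ell$ and $g/\ell$. Then $x$ lies between $(1-\epsilon)^{-\kappa}y$ and $\lim(\epsilon w)^{-\gamma(z)}/\ell(w)$. Also $x\ge y$.

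If $z$ is linear, the last limit is zero, and letting $\epsilon\to0$ gives $x=y$. If $z$ is nonlinear, it equals $\epsilon^{-\kappa}$. For $0<y<\infty$, the choice $\epsilon=1/(1+y^{1/\kappa})$ makes both bounds equal to $F_z(y)$. For $y=0$, let $\epsilon\to1$ and use $x\ge1$. For $y=\infty$, use $x\ge y$.
\end{proof}

\begin{lemma}\label{l:exp}
Let $f\ge0$ be measurable and $J(s):=\EE_z[\hat\beta\hat Rf(\hat w);\hat Z=\hat z,\hat w\ge e]$. Then
\[
 \liminf J/\ell\ge K_{z\hat z}(1-\kappa)\liminf f/\ell .
\]
If $f/\ell$ is bounded on $[e,\infty)$ and
\begin{equation}\label{eq:int}
 \EE_z\big[\hat\beta\hat R^{1-\kappa}(1+|\log\hat R|)^m;\hat Z=\hat z\big]<\infty,
\end{equation}
then also $\limsup J/\ell\le K_{z\hat z}(1-\kappa)\limsup f/\ell$.
\end{lemma}

\begin{proof}
If $\hat R>0$, then $\hat w\to\infty$ and $\ell(\hat w)/\ell(s)\to\hat R^{-\kappa}$. Fatou's lemma gives the first claim. Let $\Delta=\hat Y/(\hat Rs)$. For $s,\hat w\ge e$,
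\[
 \frac{\ell(\hat w)}{\ell(s)}\le\hat R^{-\kappa}(1+|\log\hat R|)^m\,
 \frac{(1+\log(1+\Delta))^m}{(1+\Delta)^{\kappa}} .
\]
The last factor is bounded, so the reverse Fatou lemma gives the second claim.
\end{proof}

For $B\subset\ZZ$ and a measurable $\phi:[e,\infty)\times B\to(0,\infty)$, define for $z\in B$
\begin{align*}
 S_B(s,z)&:=\EE_z\big[\hat\beta\hat R\,h(\hat w,\hat Z);\ \hat Z\notin B\text{ or }\hat w<e\big],\\
 \cG\phi(s,z)&:=\EE_z\big[\hat\beta\hat R\,\phi(\hat w,\hat Z);\ \hat Z\in B,\ \hat w\ge e\big]+S_B(s,z).
\end{align*}
Thus $\cG h=g$. Let $c_\phi(w,z):=\phi(w,z)^{-1/\gamma(z)}$.

\begin{lemma}[Comparison]\label{l:comp}
The following statements hold on $[e,\infty)\times B$.
\begin{enumerate}
\item Suppose that at each $(w,z)$ with $\phi<h$ there is $c'\in[c_\phi(w,z),w]$ such that $\cG\phi(w-c',z)\le\phi(w,z)$. Then $h\le\phi$.
\item Suppose that $\phi$ is bounded, and that at each $(w,z)$ with $\phi>h$ there is $c'\in[0,c_\phi(w,z)]$ such that $\cG\phi(w-c',z)\ge\phi(w,z)$. Then $h\ge\phi$.
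\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M(z):=\sup_{w\ge e}(h-\phi)^+(w,z)<\infty$. At a point with $\phi<h$, we have $c^*<c_\phi\le c'\le w$. By \eqref{eq:euler},
\begin{align*}
 h(w,z)=g(w-c^*,z)&\le g(w-c',z)\\
 &\le\cG\phi(w-c',z)+(K_B(1)M)(z)\le\phi(w,z)+(K_B(1)M)(z).
\end{align*}
Hence $M\le K_B(1)M$, and so $M=0$.

(2) Let $M(z):=\sup_{w\ge e}(\phi-h)^+(w,z)<\infty$. At a point with $\phi>h$, we have $c'\le c_\phi<c^*$, so
\[
 \phi(w,z)\le\cG\phi(w-c',z)\le g(w-c',z)+(K_B(1)M)(z)\le h(w,z)+(K_B(1)M)(z).
\]
Again $M=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:sub}}

\begin{lemma}\label{l:sub}
Let $B\subset\ZZ$, $0<\kappa\le\gamma_B$, $m\ge0$ and $K=K_B(1-\kappa)$. Suppose $r(K)<1$ and \eqref{eq:int} holds for all $z,\hat z\in B$.
\begin{enumerate}
\item For each $b\in\RR_+^B$, the equation $x=F(Kx+b)$ has a unique solution in $\RR_+^B$.
\item If $S_B=O(\ell)$ on $B$, then $h=O(\ell)$ on $B$.
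\item If $S_B/\ell\to b$ on $B$, then $h/\ell$ converges to the solution in {\rm(1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v\gg0$ and $\epsilon\in(0,1)$ with $(1-\epsilon)^{-\kappa}Kv\ll v$.

(1) Since $F_z(y)\le\max\{(1-\epsilon)^{-\kappa}y,\epsilon^{-\kappa}\}$, the continuous monotone map $x\mapsto F(Kx+b)$ sends $[0,Lv]$ into itself for large $L$. Its iterates from zero increase to a solution. For uniqueness, we show that for $\overline x,\underline x\in\RR_+^B$,
\begin{equation}\label{eq:order}
 \overline x\le F(K\overline x+b)\ \text{ and }\ \underline x\ge F(K\underline x+b)
 \quad\Longrightarrow\quad\overline x\le\underline x .
\end{equation}
Let $N=\{z:\underline x(z)=0\}$. Each $z\in N$ is linear, has $b(z)=0$, and has no successor in $B\setminus N$. Thus $\overline x_N\le K_N\overline x_N$, so $\overline x_N=0$. Suppose that $\lambda:=\max_{B\setminus N}\overline x/\underline x>1$, and let $I$ be the set of maximizers. For $z\in I$,
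\[
 \lambda\underline x(z)\le F_z\big((K\overline x+b)(z)\big)
 \le F_z\big(\lambda(K\underline x+b)(z)\big)
 \le\lambda F_z\big((K\underline x+b)(z)\big)\le\lambda\underline x(z).
\]
So all these are equalities. The third one forces $z$ to be linear. The second forces $b(z)=0$ and places all successors of $z$ in $B$ inside $I\cup N$. Therefore $\overline x_I\le K_I\overline x_I$ and $\overline x_I=0$, a contradiction.

(2) Let $\phi=Lv\ell$. By Lemma~\ref{l:exp},
\[
 \frac{\cG\phi((1-\epsilon)w,z)}{\phi(w,z)}
 \le(1-\epsilon)^{-\kappa}\frac{(Kv)(z)}{v(z)}+o(1)+O(1/L),
\]
where the $o(1)$ term does not depend on $L$. Hence there is $w_0$ such that the ratio is at most one for $w\ge w_0$ and all large $L$. For large $L$ we also have $\phi\ge h$ on $[e,w_0]$, and $c_\phi\le\epsilon w$ because $\kappa\le\gamma_B$. Apply Lemma~\ref{l:comp}(1) with $c'=\epsilon w$.

(3) By part (2) and Lemmas~\ref{l:sand} and~\ref{l:exp}, the vectors $\overline x=\limsup h/\ell$ and $\underline x=\liminf h/\ell$ satisfy the premises of \eqref{eq:order}. So they coincide and solve the equation.
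\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
Take $m=0$. Lemma~\ref{l:sub}(1) with $b=0$ gives $x^*$. We have $x^*\ge Kx^*$, and $x^*\ge1$ at the states with risk aversion $\kappa$. One of them is accessible from $z$, so $x^*(z)>0$.

All successors of states in $B$ lie in $B$, and $h(w,\hat z)/w^{-\gamma(\hat z)}$ is between two positive constants on $(0,e)$. Hence $s^\kappa S_B\to0$ if and only if
\[
 s^\kappa\,\EE_{z'}[\hat\beta\hat R\hat w^{-\gamma(\hat Z)};\hat w<e]\to0\qquad(z'\in B).
\]
The part with $\gamma(\hat Z)=\kappa$ is at most $\EE_{z'}[\hat\beta\hat R^{1-\kappa};\hat Rs<e]$, which tends to zero. The part of \eqref{eq:N} with $\hat w\ge e$ tends to zero by Lemma~\ref{l:exp}. So \eqref{eq:N} is equivalent to $s^\kappa S_B\to0$.

If this holds, then $w^\kappa h\to x^*$ by Lemma~\ref{l:sub}(3). Conversely, suppose $w^\kappa h\to x^*=F(Kx^*)$. Each $F_{z'}$ is strictly increasing, so Lemma~\ref{l:sand} gives $s^\kappa g\to Kx^*$. Lemma~\ref{l:exp} gives $s^\kappa(g-S_B)\to Kx^*$. Hence $s^\kappa S_B\to0$.
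\end{proof}

\section{Proofs of Theorems~\ref{t:rate} and~\ref{t:crit}}\label{s:rate}

Suppose Assumption~\ref{a:tail} holds at $z_0$, with constants $\theta$ and $\delta$. We discard the states outside $\Ac(z_0)$ and put $\kappa=\kappa(z_0)$. The matrix $K(1-\theta)$ is finite. Hence $0<\kappa<\theta$, condition \eqref{eq:int} holds for every $m$, and $r_C(\kappa)=1$ exactly for the critical classes. In this appendix, $t$ denotes log wealth and $n$ denotes time.

\subsection{The induction}

For $s\ge1$ we have $\hat w\ge\hat Rs$ and $\hat w\ge\hat R+\hat Y$. On the event $\hat w<e$, therefore,
\[
 \hat w^{-\gamma(\hat Z)}\le e^\theta(\hat Rs)^{-\theta}\min\{1,\hat R+\hat Y\}^{-(\gamma(\hat Z)-\theta)^+}.
\]
It follows that
\begin{equation}\label{eq:small}
 \EE_z[\hat\beta\hat R\,h(\hat w,\hat Z);\hat w<e]=O(s^{-\theta}).
\end{equation}

Call a state $z$ \emph{slow} if $\kappa(z)=\kappa$, and \emph{fast} if $\kappa(z)>\kappa$. Let $B$ be the set of fast states. Successors of fast states are fast, so $S_B=O(s^{-\theta})$. Fix $\kappa'\in(\kappa,\theta)$ with $\kappa'<\kappa(z)$ for all $z\in B$. Lemma~\ref{l:sub}(2), with exponents $\kappa'$ and $0$, gives
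\begin{equation}\label{eq:fast}
 h(w,z)=O(w^{-\kappa'})\quad\text{at every fast state.}
\end{equation}

Call a class \emph{exceptional} if it is arithmetic and $\theta_C=\kappa<\gamma_C$. Since $c^*=h^{-1/\gamma}$, Theorem~\ref{t:rate} follows from the next claim.

\medskip\noindent\textbf{Claim.} \emph{At every slow state $z$, the lower and upper limits of $h(\cdot,z)/\ell_{m(z)}$ lie in $(0,\infty)$. They are equal if no exceptional class is accessible from $z$.}
\medskip

We argue by induction over classes. Let $C$ be a class of slow states, and assume the claim for all slow states outside $C$ that are accessible from $C$. Let $m$ be the common value of $m(z)$ on $C$. Let $m'$ be the largest value of $m(\hat z)$ among the slow successors $\hat z\notin C$ of states in $C$, with $m'=-\infty$ if there are none. Separating the strings in \eqref{eq:m} that start with $C$ from the others gives
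\begin{equation}\label{eq:rec}
 m=\begin{cases}
 \max\{m',0\},&\text{if }\theta_C>\kappa,\\
 \max\{m'+1,0\},&\text{if }\theta_C=\kappa<\gamma_C,\\
 \max\{m'+1,\kappa\},&\text{if }\theta_C=\kappa=\gamma_C .
 \end{cases}
\end{equation}
Write $S=S_C$. By \eqref{eq:small}, \eqref{eq:fast}, Lemma~\ref{l:exp} and the induction hypothesis, one of the following holds.
\begin{enumerate}
\item[(S1)] $m'=-\infty$ and $S=O(s^{-\kappa'})$.
\item[(S2)] $m'\ge0$, the vector $\limsup S/\ell_{m'}$ is finite, and the vector $\liminf S/\ell_{m'}$ is nonzero. The two are equal if no exceptional class is accessible from $C$.
\end{enumerate}

\subsection{Noncritical classes}

Suppose $\theta_C>\kappa$, so that $r_C(\kappa)<1$. By \eqref{eq:rec}, $S=O(\ell_m)$. Lemma~\ref{l:sub} shows that $h/\ell_m$ is bounded, and that it converges if no exceptional class is accessible. By Lemmas~\ref{l:sand} and~\ref{l:exp}, the vector $\underline x=\liminf h/\ell_m$ satisfies
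\[
 \underline x\ge F\big(K_C(1-\kappa)\underline x+\liminf S/\ell_m\big).
\]
Under (S2), the last term is nonzero. Under (S1), $C$ must be dominant, so $\gamma_C=\kappa$ and $m=0$, and $C$ contains a nonlinear state. In both cases $\underline x\ne0$. Since $C$ is a class, $\underline x\gg0$. The claim holds on $C$.

\subsection{Critical classes: a change of measure}

From now on, $\theta_C=\kappa$. Take $v\gg0$ with $K_C(1-\kappa)v=v$, and define a probability law for one transition from $z\in C$ by
\[
 \tilde\EE_zX:=\frac{1}{v(z)}\,\EE_z\big[\hat\beta\hat R^{1-\kappa}v(\hat Z)X;\hat Z\in C\big].
\]
Under this law, $\{Z_n\}$ is an irreducible chain on $C$. Let $\tilde P$ be its transition matrix and $\pi$ its stationary distribution. Put
\[
 \xi:=\log\hat R,\qquad\bar\xi(z):=\tilde\EE_z\xi,\qquad
 \mu:=-\pi\cdot\bar\xi,\qquad\Sigma_n:=\sum_{k=1}^n\log R_k .
\]
This agrees with \eqref{eq:mu}. Since $0<\kappa<\theta$, Assumption~\ref{a:tail} and H\"older's inequality give
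\begin{equation}\label{eq:mom}
 \tilde\EE_z\big(e^{\alpha|\xi|}+\hat Y^{\alpha}\big)<\infty\quad\text{for all small }\alpha>0 .
\end{equation}
By Jensen's inequality,
\[
 e^{-\kappa\mu n}\le\sum_z\pi(z)\tilde\EE_ze^{\kappa\Sigma_n}
 =\sum_z\frac{\pi(z)}{v(z)}(K_C(1)^nv)(z)\to0,
\]
so $\mu>0$. Irreducibility implies that for each $D\in\RR^C$ the Poisson equation
\begin{equation}\label{eq:poisson}
 D(z)+(\tilde Pq-q)(z)=\pi\cdot D\qquad(z\in C)
\end{equation}
has a solution $q$. The operator $\cG$ is now taken with $B=C$.

\begin{lemma}[Expansion]\label{l:expand}
Fix $H\ge1$, $q\in\RR^C$ and $p\in\{1,3/2\}$. Let $\psi\in C^2[1,\infty)$ satisfy $|\psi'(t)|\le H/t$ and $|\psi''(t)|\le H/t^2$, and put
\begin{equation}\label{eq:phi}
 \phi(w,z)=v(z)w^{-\kappa}\exp\{\psi(t)+t^{-p}q(z)\},\qquad t=\log w .
\end{equation}
Let $s=(1-\epsilon)w$ with $0\le\epsilon\le H/t$. As $t\to\infty$, uniformly over such $\psi$ and $\epsilon$,
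\[
 \frac{\cG\phi(s,z)}{\phi(w,z)}
 =1+\kappa\epsilon+\psi'(t)\bar\xi(z)+t^{-p}(\tilde Pq-q)(z)+\frac{S(s,z)}{\phi(w,z)}+O(t^{-2}).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\hat Y/(\hat Rs)$ and $X=\log(\hat w/w)=\xi+\log(1-\epsilon)+\log(1+\Delta)$. Then
\begin{equation}\label{eq:tilt}
 \frac{\cG\phi(s,z)-S(s,z)}{\phi(w,z)}
 =(1-\epsilon)^{-\kappa}\,\tilde\EE_z\big[(1+\Delta)^{-\kappa}e^{\Lambda};t+X\ge1\big],
\end{equation}
where $\Lambda=\psi(t+X)-\psi(t)+(t+X)^{-p}q(\hat Z)-t^{-p}q(z)$.

Let $E=\{|\xi|\le\sqrt t,\ \hat Y\le\sqrt w\}$. On $E$, for large $t$, we have $\Delta=O(t^{-2})$, $X=\xi+O(1/t)$ and $|X|\le t/2$. By Taylor's theorem,
\[
 \Lambda=\psi'(t)\xi+t^{-p}\big(q(\hat Z)-q(z)\big)+O\big((1+\xi^2)t^{-2}\big).
\]
Moreover, $\Lambda=O((1+|\xi|)/t)$ is bounded on $E$. Thus, on $E$,
\[
 (1+\Delta)^{-\kappa}e^\Lambda=1+\psi'(t)\xi+t^{-p}\big(q(\hat Z)-q(z)\big)+O\big((1+\xi^2)t^{-2}\big).
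\]
Whenever $t+X\ge1$, the bound on $\psi'$ gives
\[
 e^{\psi(t+X)-\psi(t)}\le t^H(1+X^+)^H\le t^H(1+|\xi|)^H(1+\log(1+\Delta))^H .
\]
So the integrand in \eqref{eq:tilt} is always $O(t^H(1+|\xi|)^H)$. By \eqref{eq:mom}, the complement of $E$ has probability $O(e^{-\alpha\sqrt t})$. By the Cauchy--Schwarz inequality, it contributes $O(t^{-2})$, both to \eqref{eq:tilt} and to the expectation of the expansion above. Finally, $(1-\epsilon)^{-\kappa}=1+\kappa\epsilon+O(t^{-2})$.
\end{proof}

\subsection{Critical classes with $m>0$}\label{ss:log}

Let $\underline b$ and $\overline b$ be the lower and upper limits of $s^\kappa(\log s)^{1-m}S(s,\cdot)$. Let $\chi(z)=1$ if $\gamma(z)=\kappa=m$, and $\chi(z)=0$ otherwise. If $m=m'+1$, then $\underline b\ne0$ and $\overline b$ is finite by (S2). If not, then $\underline b=\overline b=0$, and $\chi\ne0$ by \eqref{eq:rec}. For $a>0$ and $b\in\{\underline b,\overline b\}$, define
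\begin{equation}\label{eq:D}
 D_{a,b}(z):=m\bar\xi(z)+\frac{\kappa\chi(z)}{(av(z))^{1/\kappa}}+\frac{b(z)}{av(z)} .
\end{equation}
As $a$ increases from $0$ to $\infty$, the average $\pi\cdot D_{a,b}$ decreases strictly from $\infty$ to $-m\mu<0$. Let $a(b)$ be its zero. We show that
\begin{equation}\label{eq:logconst}
 a(\underline b)v\le\liminf h/\ell_m\le\limsup h/\ell_m\le a(\overline b)v .
\end{equation}
This proves the claim on $C$.

\emph{Upper bound.} Fix $a>a(\overline b)$, put $D=D_{a,\overline b}$, and let $q$ solve \eqref{eq:poisson}. Let $\phi_0$ be the function \eqref{eq:phi} with $p=1$ and $\psi(t)=\log(at^m)$. Set $c'=c_{\phi_0}(w,z)$ and $\epsilon=c'/w$. If $\gamma(z)>\kappa$, then $\epsilon$ decays exponentially in $t$. If $\gamma(z)=\kappa$, then $m\ge\kappa$ and $\epsilon\sim(av(z))^{-1/\kappa}t^{-m/\kappa}$. In both cases,
\[
 t\epsilon\to\frac{\chi(z)}{(av(z))^{1/\kappa}}
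 \qquad\text{and}\qquad
 \limsup\frac{t\,S(w-c',z)}{\phi_0(w,z)}\le\frac{\overline b(z)}{av(z)} .
\]
Choose $\eta\in(0,1)$ with $\eta\max_z|\bar\xi(z)|<|\pi\cdot D|$, and let $\phi=(1+Lt^{-\eta})\phi_0$ with $L\ge0$. This function has the form \eqref{eq:phi}. Its $\psi$ satisfies $|t\psi'-m|\le\eta$ and $t^2|\psi''|\le m+2$, whatever the value of $L$. Since $\phi\ge\phi_0$, Lemma~\ref{l:expand} and \eqref{eq:poisson} give, uniformly in $L$,
\[
 t\left(\frac{\cG\phi(w-c',z)}{\phi(w,z)}-1\right)\le\pi\cdot D+\eta|\bar\xi(z)|+o(1).
\]
As $\pi\cdot D<0$, there is $t_0$, independent of $L$, such that the right side is negative and $c_\phi\le c'\le w$ for $t\ge t_0$. Now choose $L$ so large that $\phi\ge h$ for $1\le t\le t_0$. Lemma~\ref{l:comp}(1) gives $h\le\phi$, and hence $\limsup h/\ell_m\le av$.

\emph{Lower bound.} Fix $a<a(\underline b)$ and put $D=D_{a,\underline b}$, so that $\pi\cdot D>0$. Define $q$, $\phi_0$, $c'$ and $\eta$ as before, and let $\phi=\phi_0/(1+Lt^{-\eta})$. The same bounds on $\psi$ hold, $\phi$ is bounded, and now $\phi\le\phi_0$ and $c'\le c_\phi$. Also $\liminf tS(w-c',z)/\phi_0(w,z)\ge\underline b(z)/(av(z))$. Hence, uniformly in $L$,
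\[
 t\left(\frac{\cG\phi(w-c',z)}{\phi(w,z)}-1\right)\ge\pi\cdot D-\eta|\bar\xi(z)|+o(1),
\]
which is positive for $t\ge t_0$. Choose $L$ so large that $\phi\le h$ for $1\le t\le t_0$. Lemma~\ref{l:comp}(2) gives $\liminf h/\ell_m\ge av$. This proves \eqref{eq:logconst}.

\subsection{Critical classes with $m=0$}\label{ss:renew}

By \eqref{eq:rec}, we now have $\gamma_C>\kappa$, and (S1) holds. Below, $\alpha\in(0,1)$ is a small constant that may be decreased from line to line.

\emph{Step 1: order of magnitude.} Let $q$ solve \eqref{eq:poisson} with $D=\bar\xi$. For $L\ge1$, define
\[
 \phi^{\pm}(w,z):=v(z)w^{-\kappa}\exp\big\{\pm\big(\log L-2t^{-1/2}+t^{-3/2}q(z)\big)\big\}.
\]
These have the form \eqref{eq:phi} with $p=3/2$ and $\psi'=\pm t^{-3/2}$. For $\phi^+$, let $c'$ be the value of $c_{\phi^+}$ at $L=1$. Then $c'\ge c_{\phi^+}$, and both $c'/w$ and $S(w-c',z)/\phi^+(w,z)$ are $O(w^{-\alpha})$, uniformly in $L$. For $\phi^-$, take $c'=0$ and use $S\ge0$. Lemma~\ref{l:expand} gives, uniformly in $L$,
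\[
 \frac{\cG\phi^+(w-c',z)}{\phi^+(w,z)}=1-\mu t^{-3/2}+O(t^{-2}),\qquad
 \frac{\cG\phi^-(w,z)}{\phi^-(w,z)}\ge1+\mu t^{-3/2}+O(t^{-2}).
\]
So the inequalities required in Lemma~\ref{l:comp} hold for $t\ge t_0$, with $t_0$ independent of $L$. For large $L$ we have $\phi^-\le h\le\phi^+$ on $1\le t\le t_0$, and hence for all $t\ge1$. Thus $h\asymp w^{-\kappa}$ on $C$.

\emph{Step 2: a renewal equation.} Step~1 gives $c^*(w,z)/w=O(w^{-\alpha})$. By Proposition~\ref{p:elas}, inequality \eqref{eq:gelas} holds for $g$. Together with \eqref{eq:euler}, it yields for $\hat z\in C$, $y\ge e$ and $Y\ge0$,
\begin{equation}\label{eq:hg}
 \begin{aligned}
 0&\le h(y,\hat z)-g(y,\hat z)=O(y^{-\kappa-\alpha}),\\
 0&\le g(y,\hat z)-g(y+Y,\hat z)\le g(y,\hat z)\min\{1,\bar\gamma Y/y\}=O(y^{-\kappa-\alpha}Y^\alpha).
 \end{aligned}
\end{equation}
For $t\in\RR$ and $z\in C$, put
\[
 x(t,z):=\frac{e^{\kappa t}g(e^t,z)}{v(z)},\qquad
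 f(t,z):=x(t,z)-\tilde\EE_zx(t+\xi,\hat Z).
\]
The function $x$ is bounded and tends to zero as $t\to-\infty$. By \eqref{eq:gelas}, $\log x$ is Lipschitz in $t$, and hence so are $x$ and $f$. With $s=e^t$,
\[
 \frac{v(z)f(t,z)}{s^{\kappa}}
 =\EE_z\big[\hat\beta\hat R\big(h(\hat w,\hat Z)-g(\hat Rs,\hat Z)\big);\hat Z\in C\big]
 +\EE_z\big[\hat\beta\hat R\,h(\hat w,\hat Z);\hat Z\notin C\big].
\]
The right side is bounded, so $f=O(e^{\kappa t})$ as $t\to-\infty$. As $s\to\infty$, the second term is $O(s^{-\kappa'})$ by (S1). In the first term, the event $\hat Rs<e$ contributes $O(s^{-\theta})$. This follows from \eqref{eq:small}, the boundedness of $g$ and of $h$ on $[e,\infty)$, and $\EE_z[\hat\beta\hat R;\hat Rs<e]=O(s^{-\theta})$. By \eqref{eq:hg}, the event $\hat Rs\ge e$ contributes at most a constant times
\[
 s^{-\kappa-\alpha}\,\tilde\EE_z\hat R^{-\alpha}(1+\hat Y^\alpha),
\]
and the expectation is finite by \eqref{eq:mom} and the Cauchy--Schwarz inequality. Altogether, $f(t,z)=O(e^{-\alpha|t|})$.

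\emph{Step 3: convergence.} We use the key renewal theorem on the line \citep[Sections XI.1 and XI.9]{Feller}. Let $\{W_k\}_{k\ge0}$ be a random walk from zero whose steps have finite mean $\nu>0$. Let $k_0$ be a continuous function with $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|k_0|<\infty$, and let $V(t)=\sum_k\EE k_0(t-W_k)$. If the step law is not concentrated on any lattice $d\mathbb Z$, then $V(t)\to\nu^{-1}\int k_0$ as $t\to\infty$. If it is arithmetic with span $d$, then $V(t+nd)\to(d/\nu)\sum_jk_0(t+jd)$ as $n\to\infty$, for each $t$.

Fix $z\in C$ and let $\tau$ be the first return time to $z$. The process $x(t+\Sigma_n,Z_n)+\sum_{k<n}f(t+\Sigma_k,Z_k)$ is a martingale with bounded increments under the new law, and $\tilde\EE_z\tau=1/\pi(z)$. Optional stopping gives
\[
 x(t,z)=\tilde\EE_zx(t+\Sigma_\tau,z)+k_0(t),\qquad
 k_0(t):=\tilde\EE_z\sum_{n<\tau}f(t+\Sigma_n,Z_n).
\]
The function $k_0$ is continuous. It satisfies the summability condition because $\tilde\EE_z\tau<\infty$ and $\sum_j\sup_{[j,j+1]}|f(\cdot+y,z')|$ is bounded uniformly in $(y,z')$. Let the steps of $W$ have the law of $-\Sigma_\tau$, whose mean is $\mu/\pi(z)>0$. Since $W_k\to\infty$ almost surely, and $x$ is bounded and vanishes at $-\infty$, iteration gives $x(t,z)=V(t)$.

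If $C$ is not arithmetic, then $x(t,z)$ converges. In any case, since $x$ is Lipschitz, there is a continuous periodic function whose difference from $x(t,z)$ tends to zero. By \eqref{eq:hg}, the same two statements hold for $w^\kappa h(w,z)$, and the limiting function is positive by Step~1. This proves the claim on $C$, and completes the proof of Theorem~\ref{t:rate}.\qed

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Here $C=\ZZ$ and $m'=-\infty$. In case (1), $\kappa=\theta_C=\gamma_*$, so $m=\gamma_*$ and $\underline b=\overline b=0$. Solving $\pi\cdot D_{a,0}=0$ in \eqref{eq:D} gives the stated $a$, and \eqref{eq:logconst} gives the result. In case (2), $\kappa=\theta_C\le\gamma_*$ and $r_C(\kappa)=1$, so $\kappa<\gamma_*$ and $m=0$. The result is the conclusion of Section~\ref{ss:renew}.
\end{proof}

\section{Proofs of Theorem~\ref{t:zero} and Proposition~\ref{p:unit}}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
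We first work without Assumption~\ref{a:tail}. Put $K=K(1-\gamma)$ and $x(z')=\liminf w^\gamma h(w,z')\in[0,\infty]$. Statement \eqref{eq:zero} is equivalent to $x(z)=\infty$. By \eqref{eq:euler} and Lemmas~\ref{l:sand} and~\ref{l:exp},
\begin{equation}\label{eq:super}
 x\ge Kx,\qquad\text{and}\qquad
 x(z')\ge\big(1+(Kx)(z')^{1/\gamma}\big)^\gamma\ \text{ if }\gamma(z')=\gamma .
\end{equation}
So if $x$ is positive (or infinite) at some state, it is positive (or infinite) at every state from which that one is accessible. It therefore suffices to find a state in $\Ac(z)$ at which $x=\infty$.

Under (1), $h(w,z')\ge w^{-\gamma(z')}$ gives $x(z')=\infty$.

Under (2), there is a finite $v\gg0$ with $K_Cv\gg v$. Indeed, we may take the Perron vector of $K_C$ after replacing any infinite entries by sufficiently large numbers. Let $\phi(w,z')=av(z')w^{-\gamma}$ on $C$. By Lemma~\ref{l:exp} and $S_C\ge0$, we have $\cG\phi\ge\phi$ for $w\ge w_0$, where $w_0$ does not depend on $a>0$. For small $a$, we have $\phi\le h$ on $[e,w_0]$. Lemma~\ref{l:comp}(2) with $c'=0$ gives $x_C\gg0$. If $x_C$ were finite, then $K_Cx_C\le x_C$ would imply $r_C(\gamma)\le1$.

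Under (3), let $z'$ be accessible from $C$ with $\gamma(z')=\gamma$, so that $x(z')\ge1$. Suppose $x_C$ is finite. By \eqref{eq:super}, $x_C\ge K_Cx_C$, and the inequality is strict at some state. If $z'\in C$, it is strict at $z'$. Otherwise, it is strict at a state of $C$ that has a successor outside $C$ leading to $z'$. Multiplying by the positive left Perron vector of $K_C$ contradicts $r_C(\gamma)=1$.

Now impose Assumption~\ref{a:tail} at $z$, and suppose that (1) and (2) fail. Then $\gamma_C\ge\gamma$ and $\theta_C\ge\gamma$ for all classes in $\Ac(z)$, so $\kappa(z)=\gamma$. The critical classes are those with $r_C(\gamma)=1$. By Theorem~\ref{t:rate},
\[
 c^*(w,z)/w\asymp(\log w)^{-m(z)/\gamma}.
\]
By \eqref{eq:m}, $m(z)>0$ exactly when some critical class contains a state with risk aversion $\gamma$, or leads to a different dominant class. This is the statement that (3) or (4) holds.
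\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unit}]
By Lemma~\ref{l:sand}, $c^*(w,z)/w\to1$ if and only if $s^{\gamma(z)}g(s,z)\to0$. Suppose every successor has $\kappa(\hat z)>\gamma(z)$. Then no successor lies in the class of $z$, so $\kappa(z)=\gamma(z)$, and (S1) gives $g(s,z)=O(s^{-\kappa'})$ with $\kappa'>\gamma(z)$.

Suppose instead that some successor has $\kappa(\hat z)\le\gamma(z)$. If $\kappa(z)<\gamma(z)$, the MPC is zero by Theorem~\ref{t:rate}. If $\kappa(z)=\gamma(z)$, then $\hat z$ is slow, so $\liminf s^{\gamma(z)}g(s,z)>0$ by the claim in Appendix~\ref{s:rate} and Lemma~\ref{l:exp}.
\end{proof}

\end{document}
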